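# Singularly perturbed differential equations near a turning point: short proofs from a weighted estimate

Claude

*Autonomous unpublished manuscript*

## Introduction

Consider the forced Van der Pol equation $\varepsilon\ddot u+(u^2-1)\dot u+u=\alpha$, with $\varepsilon$ small. Regarding $v=\dot u$ as a function of $u$ gives

$$\varepsilon v\frac{dv}{du}=(1-u^2)v+\alpha-u. \tag{E}$$

There is one formal solution $\hat v=\sum v_n(u)\varepsilon^n$, $\hat\alpha=\sum a_n\varepsilon^n$ whose coefficients are holomorphic at $u=1$. Fruchard and Schäfke [FS1] realised it by two conjugate canard solutions $(\alpha^\pm,v^\pm)$. The gap between them is governed by the other turning point, $u=-1$. Matzinger [M1, M2] continued $v^\pm$ to a distance of order $\varepsilon^{1/3}$ from that point and obtained

$$\alpha^+-\alpha^-\sim i\,\frac{8\sqrt2}{\sqrt\pi\,e^{4/3}}\,\frac{e^{-4/(3\varepsilon)}}{\sqrt\varepsilon},\qquad a_n\sim-\frac{4\sqrt3}{\pi e^{4/3}}\Bigl(\frac{3n}{4e}\Bigr)^n .$$

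The general form of his continuation theorem [M1, §3.2] concerns the equation

$$\varepsilon y'=\bigl(x^pf(x)+\varepsilon g(x,\varepsilon)\bigr)y+h(x,\varepsilon)+\varepsilon y^2P(x,\varepsilon,\varepsilon y). \tag{I}$$

It says that the outer solution extends to $|x|>L|\varepsilon|^{1/(p+1)}$, and that $\varepsilon y$ converges uniformly there to a solution of the inner equation.

We give shorter proofs of this theorem and of the two equivalents. In [M1], the outer solution, the inner limit and the inner solution come from separate fixed point arguments. The constant in $\alpha^+-\alpha^-$ is then found by splitting an integral and inserting two terms of the outer expansion and four of the inner one. Three observations replace this work.

1. The weight $|\varepsilon|/|x|^{p+1}$ varies more slowly than the exponential of the relief exactly when $|x|\gg|\varepsilon|^{1/(p+1)}$. One contraction therefore covers both regions.
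2. The equation itself turns the troublesome part of the integral into a derivative. No higher-order expansion of $v^\pm$ is needed.
3. The Stokes coefficient can be read from a first integral of the inner equation, without inverting quotients of Airy functions.

The relief is due to Callot [C]. The Airy reduction, the linear equation for the difference of two solutions, and the passage to $a_n$ by Cauchy's formula are all used in [M1], and we keep them. Weighted norms reaching the inner scale are standard in the theory of exponentially small splitting; see for instance [BFGS]. The composite expansions of [FS2] describe solutions near a turning point to all orders, by means of a much larger theory.

Section 1 contains the estimate, Section 2 treats Van der Pol, and Section 3 treats the general equation. There we also recover the overstability theorem of [BFSW], which is reproved in [M1, §3.3]. We do not revisit the higher-order inner expansions or the Brusselator example of [M1]. Apart from classical analysis, we use only the construction of $(\alpha^\pm,v^\pm)$ in [FS1], which is also the starting point of [M1].

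## 1. Definitions, elementary properties

### 1.1. The relief

Let $\Phi$ be holomorphic and $0<c\le1$. The *relief* is $\operatorname{Re}\Phi$. A piecewise $C^1$ path is *$c$-descending* if $\operatorname{Re}d\Phi\le-c\,|d\Phi|$ along it.

**Definition.** A simply connected domain $\Omega$ is *$c$-accessible* from a *summit* $s\in\partial\Omega\cup\{\infty\}$ if every $x\in\Omega$ is reached from $s$ by a $c$-descending path $\gamma_x$ in $\Omega$.

At a finite summit all data are assumed holomorphic. At an infinite one, $\operatorname{Re}\Phi\to+\infty$ and we set $e^{-\Phi(s)}=0$. The paths are understood to leave $s$ on the same side: any two can be joined in $\Omega$, arbitrarily close to $s$, by arcs on which $\int|e^{-\Phi}d\Phi|$ is arbitrarily small. By Cauchy's theorem, the integrals below then do not depend on the path. This independence is used tacitly in [M1].

### 1.2. A weighted estimate

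A *weight* is a positive, locally Lipschitz function $w$ with $|\nabla\log w|\le\frac c2|\Phi'|$. Along a $c$-descending path, $\psi=|e^{-\Phi}|w$ satisfies $d\psi\ge\frac c2\psi\,|d\Phi|$. Integrating along such a path $\gamma$ from $s$ to $x$ gives

$$|e^{\Phi(x)-\Phi(s)}|\,w(s)\le w(x),\qquad \int_\gamma|e^{\Phi(x)-\Phi(t)}|\,w(t)\,|d\Phi(t)|\le\frac2c\,w(x). \tag{1}$$

**Lemma 1.** *Let $w$ be a weight. Let $N(x,Y)$ be holomorphic for $x\in\Omega$, $|Y|\le r$, with $|\partial_YN|\le c/4$, and consider*

$$Y'=\Phi'(x)\bigl(Y+N(x,Y)\bigr). \tag{2}$$

*(a) If $\Omega$ is $c$-accessible and $|N(x,0)|\le w\le cr/6$, then (2) has a holomorphic solution on $\Omega$ with $|Y|\le6w/c$. If $s$ is finite, any value $Y_s$ with $|Y_s|\le w(s)$ may be prescribed at $s$.*

*(b) Along a compact $c$-descending path, let $Y$ solve (2), and let $\tilde Y$ solve (2) with $N+Q(x)$ in place of $N$. Suppose that $|Y|,|\tilde Y|\le r$ and $|Q|\le w$ on the path, and that $|Y-\tilde Y|\le w$ at its initial point. Then $|Y-\tilde Y|\le6w/c$ on the path.*

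*Proof.* Put $\|Y\|=\sup|Y|/w$. By (1), the map

$$Y\longmapsto e^{\Phi(x)-\Phi(s)}Y_s+\int_{\gamma_x}e^{\Phi(x)-\Phi(t)}N(t,Y(t))\,d\Phi(t)$$

is $\frac12$-Lipschitz on the ball $\|Y\|\le6/c$ of holomorphic functions. Its values have norm at most $1+\frac2c(1+\frac32)\le\frac6c$, so it has a fixed point. This proves (a).

For (b), take norms on the path. The same formula gives $\|Y-\tilde Y\|\le1+\frac12\|Y-\tilde Y\|+\frac2c$, and the claim follows. ∎

In each application we shall have a function $w_0>0$ and a constant $C$ such that, for $Y$ in a fixed disc,

$$|N(x,0)|\le Cw_0,\qquad|\partial_YN|\le C(w_0+|Y|),\qquad|\nabla\log w_0|\le Cw_0|\Phi'|. \tag{3}$$

Given any $C_1\ge C$, part (a) then applies with $w=C_1w_0$ and a fixed small $r$, **as soon as $\sup_\Omega w_0$ is small enough.**

### 1.3. A mountain and its two valleys

Let $\Phi'=x^pf(x)/\varepsilon$, with $p\ge1$ and $f(0)\ne0$, and put $t=f(0)x^{p+1}/((p+1)\varepsilon)$. The $p+1$ rays on which $t>0$ are the *ridges*. Fix one of them and $0<\delta<\pi/2$. Let $S$ be the sector around this ridge on which $|\arg t|<\frac{3\pi}2-\delta$.

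**Lemma 2.** *There are $c,\kappa>0$, depending only on $\delta$, with the following property. For $s$ on the ridge and close to $0$, and $0\le\ell<\kappa^2|s|$, there is a domain $\Omega$, $c$-accessible from $s$ by paths that start along the ridge, with*

$$S\cap\{\ell/\kappa<|x|<\kappa|s|\}\subset\Omega\subset S\cap\{\ell<|x|<|s|/\kappa\}.$$

*If $f$ is constant, one may take $s=\infty$.*

*Proof.* Take $\lambda>\cot\delta$ and $\kappa=e^{-\lambda\pi}$. Let $\Omega$ correspond to the points

$$t=\varrho\,\exp\bigl(\lambda\bigl||\theta|-\tfrac\pi2\bigr|+i\theta\bigr),\qquad \varrho_1<\varrho<\varrho_2,\quad|\theta|<\tfrac{3\pi}2-\delta,$$

where $\varrho_1=|t(\ell)|$ and $\varrho_2=e^{-\lambda\pi/2}t(s)$. The inclusions are immediate.

To reach a point, go down the ridge and then vary $\theta$ at constant $\varrho$. By symmetry we may suppose $\theta\ge0$. Then

$$\operatorname{Re}\frac{dt}{d\theta}=|t|(\mp\lambda\cos\theta-\sin\theta),\qquad\Bigl|\frac{dt}{d\theta}\Bigr|=|t|\sqrt{1+\lambda^2},$$

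with the upper sign for $\theta<\pi/2$. The bracket is negative and bounded away from $0$, so $\operatorname{Re}dt\le-2c|dt|$ for some $c>0$. Finally $d\Phi=(f(x)/f(0))\,dt$, so the path is $c$-descending when $|f/f(0)-1|\le c/2$. ∎

## 2. The Van der Pol canards

### 2.1. Introduction

We use the following facts from [FS1], recalled in [M1, §§2.1 and 2.5].

- For small $\varepsilon>0$, the pair $(\alpha^+,v^+)$ solves (E), and $\alpha^-=\overline{\alpha^+}$. Near each compact subset of $\{u\ne-1,\ 0\le\arg(u+1)\le\pi/3\}$, the function $v^+$ is holomorphic for small $\varepsilon$, and $v^+=-1/(u+1)+O(\varepsilon)$ uniformly.
- The function $\alpha^+$ extends holomorphically to a function $\alpha(\varepsilon)$ on $0<|\varepsilon|\le\varepsilon_1$, $-2\pi\le\arg\varepsilon\le0$. It has the asymptotic expansion $\hat\alpha=1-\varepsilon/8+\cdots$ there, and $\alpha(\varepsilon e^{-2\pi i})=\alpha^-(\varepsilon)$.

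For $\varepsilon>0$ put

$$x=u+1,\qquad v^+=-\frac{1+Y}x,\qquad a=\alpha^+-1,\qquad\eta=\varepsilon^{1/3},\qquad F(x)=\frac{x^4}4-\frac{2x^3}3 .$$

Then $F'=x^2(x-2)$, and (E) becomes

$$Y'=\frac{F'Y+ax^2}{\varepsilon(1+Y)}+\frac{1+Y}x. \tag{4}$$

We take $\Phi=F/\varepsilon$, the ridge $\arg x=\pi/3$ and $\delta=\pi/4$. Thus $S=\{-\pi/12<\arg x<3\pi/4\}$, which contains the positive axis.

### 2.2. Study of the inner equation

Setting $x=\eta X$ in (4) and letting $\varepsilon\to0$ gives

$$Y_0'=-\frac{2X^2Y_0}{1+Y_0}+\frac{1+Y_0}X. \tag{5}$$

**Lemma 3.** *Let $Y_0=O(X^{-3})$ be a holomorphic solution of (5) for large $X\in S$. Then*

$$\operatorname{Im}Y_0(X)\sim-\frac2e\,X^3e^{-2X^3/3}\qquad(X\to+\infty).$$

*Proof.* We use the following facts on Airy functions [O, Ch. 11]:

$$\mathrm{Ai}\,\mathrm{Bi}'-\mathrm{Ai}'\,\mathrm{Bi}=\frac1\pi,\qquad \mathrm{Ai}(z)+i\,\mathrm{Bi}(z)=2e^{i\pi/3}\mathrm{Ai}(e^{-2\pi i/3}z),$$

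and, as $z\to\infty$ with $|\arg z|\le\pi/2$,

$$\mathrm{Ai}(z)\sim\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}},\qquad\mathrm{Ai}'(z)\sim-z^{1/2}\mathrm{Ai}(z).$$

The function $U=-(1+Y_0)/X$ satisfies $U'=2X+2/U$. Put $\mu=4^{-1/3}$ and $\zeta=\mu(X^2-U)$, so that

$$\zeta'=-2\mu/U,\qquad\zeta=\mu\bigl(X^2+X^{-1}+O(X^{-4})\bigr).$$

For a solution $A$ of $A''=zA$, set $J_A(X,z)=XA(z)-2\mu A'(z)$. Since $4\mu^2\zeta=X^2-U$, differentiation gives

$$\frac d{dX}J_A(X,\zeta(X))=\frac XU\,J_A(X,\zeta(X)).$$

Now $X/U=-X^2(1+O(X^{-3}))$. So on the ray $\arg X=\pi/3$, the function $J_A(X,\zeta(X))$ is either identically zero or unbounded. For $A=\mathrm{Ai}+i\,\mathrm{Bi}$ it tends to $0$, because $e^{-2\pi i/3}\zeta=\mu|X|^2+o(1)$. Hence $J_{\rm Ai}+iJ_{\rm Bi}=0$ at $(X,\zeta(X))$, for all large $X\in S$.

Let $X$ now be real and large, and put $I(z)=J_{\rm Bi}(X,z)/J_{\rm Ai}(X,z)$. Uniformly for $z$ on the segment $[\bar\zeta,\zeta]$,

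$$X^2-4\mu^2z\sim-\frac1X,\qquad\frac43z^{3/2}=\frac23X^3+1+o(1),\qquad J_{\rm Ai}\sim2X\,\mathrm{Ai}(z)\neq0 .$$

The Wronskian identity therefore gives

$$I'(z)=\frac{X^2-4\mu^2z}{\pi J_{\rm Ai}^2}\sim-\frac{e^{2X^3/3+1}}{2\mu X^2}.$$

We have $I(\zeta)=i$, and $I(\bar\zeta)=-i$ by conjugation. Integrating $I'$ along the segment yields $\operatorname{Im}\zeta\sim-2\mu X^2e^{-2X^3/3-1}$. Since $\operatorname{Im}\zeta=\mu\operatorname{Im}Y_0/X$, the lemma follows. ∎

### 2.3. Continuation of the solution towards the turning point

**Lemma 4.** *There are $\rho,L,C>0$ such that, for small $\varepsilon>0$, the function $Y$ extends holomorphically to $S\cap\{L\eta<|x|<\rho\}$. On this set and on $[\rho,3]$,*

$$|Y(x)|\le C\varepsilon/|x|^3\le\tfrac12. \tag{6}$$

*Proof.* Equation (4) has the form (2), with

$$N=-\frac{Y^2}{1+Y}+\frac a{(x-2)(1+Y)}+\frac{\varepsilon(1+Y)}{x^3(x-2)}.$$

Since $a=O(\varepsilon)$, the bounds (3) hold for $|x|\le1$ and $|Y|\le\frac12$ with $w_0=\varepsilon/|x|^3$.

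Fix a small $s$ on the ridge; then $Y(s)=O(\varepsilon)$. Take the domain of Lemma 2 with $\ell=L_0\eta$. On it $w_0\le L_0^{-3}$, so for large $L_0$, Lemma 1(a) gives a solution of size $O(w_0)$ with the value $Y(s)$ at $s$. This solution agrees with $Y$ along the ridge by uniqueness, and hence on an arc from the ridge to the positive axis by analytic continuation. On $[\rho,3]$ we already know that $Y=O(\varepsilon)$. Enlarging $L$ gives the second inequality in (6). ∎

The functions $X\mapsto Y(\eta X)$ are thus bounded by $C|X|^{-3}$. By Montel's theorem, every sequence $\varepsilon\to0$ has a subsequence along which they converge locally uniformly on $S\cap\{|X|>L\}$. The limit solves (5), and Lemma 3 applies to it.

### 2.4. Estimate of $\alpha^+-\alpha^-$

Let $x\in(L\eta,3]$, and put $\Delta=\operatorname{Im}Y$ and $b=\operatorname{Im}a$. Write (4) as

$$Y'=\frac{F'}\varepsilon-\frac{x^2(x-2-a)}{\varepsilon(1+Y)}+\frac{1+Y}x$$

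and take imaginary parts:

$$\Delta'=k\Delta+\frac b\varepsilon\,x^2\operatorname{Re}\frac1{1+Y},\qquad k=\frac{x^2(x-2-\operatorname{Re}a)}{\varepsilon|1+Y|^2}+\frac1x. \tag{7}$$

By (6) and $a=-\varepsilon/8+O(\varepsilon^2)$,

$$k=\frac{F'}\varepsilon-2\operatorname{Re}\frac{F'Y}\varepsilon+\frac{x^2}8+\frac1x+O\Bigl(\frac\varepsilon{x^4}\Bigr).$$

The second term seems to require finer information on $Y$. But (4) and (6) give

$$\frac{F'Y}\varepsilon=Y'+\frac{x^2}8-\frac1x+O\Bigl(\frac\varepsilon{x^4}\Bigr),$$

so that

$$k=\frac{F'}\varepsilon+\frac3x-\frac{x^2}8-2\operatorname{Re}Y'+O\Bigl(\frac\varepsilon{x^4}\Bigr).$$

The integral of $Y'$ is controlled by (6). Since $F(2)=-4/3$, we obtain

$$\mathcal E(x):=\exp\int_2^xk=\frac{x^3}8\exp\Bigl(\frac{F(x)+4/3}\varepsilon+\frac{8-x^3}{24}+O\Bigl(\frac\varepsilon{x^3}\Bigr)\Bigr), \tag{8}$$

uniformly on $(L\eta,3]$.

Fix $X>L$ and integrate (7) from $\eta X$ to $3$:

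$$\frac{\Delta(3)}{\mathcal E(3)}-\frac{\Delta(\eta X)}{\mathcal E(\eta X)}=\frac b\varepsilon\int_{\eta X}^3\frac{x^2}{\mathcal E(x)}\operatorname{Re}\frac1{1+Y}\,dx. \tag{9}$$

The three terms are estimated from (8), as $\varepsilon\to0$.

- On $[0,3]$, the function $F$ has its unique minimum at $2$, with $F''(2)=4$. Outside a neighbourhood of $2$ the integrand is exponentially small. By Laplace's method, the integral is equivalent to $2\sqrt{2\pi\varepsilon}$.
- Since $F(3)>0$, the first term is $o(e^{-4/(3\varepsilon)})$.
- At the lower end, $\mathcal E(\eta X)=\frac{\varepsilon X^3}8\exp\bigl(\frac4{3\varepsilon}-\frac23X^3+\frac13+O(X^{-3})+o(1)\bigr)$. The constant in $O(X^{-3})$ is independent of $X$ and $\varepsilon$.

Put $\tau(\varepsilon)=2\sqrt{2\pi\varepsilon}\;e^{4/(3\varepsilon)}\,b$, and take a subsequence as in §2.3, with limit $Y_0$. By (9), $\tau$ is bounded along it, and each of its limit points has the form

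$$-8e^{-1/3}X^{-3}e^{2X^3/3}\operatorname{Im}Y_0(X)\;e^{O(X^{-3})}.$$

This holds for every $X>L$, and $\tau$ does not depend on $X$. Letting $X\to+\infty$, Lemma 3 shows that the only limit point is $16e^{-4/3}$. Every sequence has such a subsequence, so $\tau(\varepsilon)\to16e^{-4/3}$. As $\alpha^+-\alpha^-=2ib$, we have proved the following.

**Theorem 5.** *As $\varepsilon\to0^+$,*

$$\alpha^+-\alpha^-\sim i\,\frac{8\sqrt2}{\sqrt\pi\,e^{4/3}}\,\frac{e^{-4/(3\varepsilon)}}{\sqrt\varepsilon}.$$

### 2.5. Consequence for the coefficients of $\hat\alpha$

The function $t^{-n-1}\bigl(\alpha(t)-\sum_{j\le n}a_jt^j\bigr)$ is bounded on the slit disc $|t|\le\varepsilon_1$, $-2\pi\le\arg t\le0$. Cauchy's theorem on the boundary of this disc gives

$$a_n=-\frac1\pi\int_0^{\varepsilon_1}b(t)\,t^{-n-1}dt+O(\varepsilon_1^{-n}).$$

For each fixed $t_0>0$, the range $t\ge t_0$ contributes only $O(t_0^{-n})$. We may therefore replace $b$ by its equivalent and integrate to infinity:

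$$a_n\sim-\frac{8e^{-4/3}}{\pi\sqrt{2\pi}}\int_0^\infty e^{-4/(3t)}t^{-n-3/2}dt=-\frac{8e^{-4/3}}{\pi\sqrt{2\pi}}\Bigl(\frac34\Bigr)^{n+1/2}\Gamma\bigl(n+\tfrac12\bigr).$$

Stirling's formula finishes the computation.

**Theorem 6.** *As $n\to\infty$,*

$$a_n\sim-\frac{4\sqrt3}{\pi e^{4/3}}\Bigl(\frac{3n}{4e}\Bigr)^n\sim-\frac{2\sqrt6}{\pi^{3/2}e^{4/3}}\,n^{-1/2}\Bigl(\frac34\Bigr)^nn!\,.$$

## 3. Generalisation

### 3.1. Preliminaries

In (I), let $p\ge1$ and let $\varepsilon=\eta^{p+1}$ tend to $0$ in a sector. The hypotheses are those used in [M1, §3.2].

- **(H1)** The function $f$ is holomorphic and has no zero on a domain $\mathcal D_0\ni0$. For some integer $q\ge0$, the functions $x^qg$, $x^qh$ and $P(x,\varepsilon,Y)$ are holomorphic for $x\in\mathcal D_0$, $\varepsilon$ in the sector and $Y$ in a disc about $0$. Near $x=0$ they have uniform asymptotic expansions in powers of $\varepsilon$.
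- **(H2)** The quotients of $1,g,h,P$ by $x^pf$ are bounded outside each neighbourhood of $x=0$.
- **(H3)** For $X$ in some open set, the functions $\eta g(\eta X,\varepsilon)$, $\eta h(\eta X,\varepsilon)$ and $\eta^{-p}P(\eta X,\varepsilon,Y)$ have pointwise limits $G_0(X)$, $H_0(X)$ and $P_0(X,Y)$.

These imply that, for some $\rho_0>0$, uniformly for $|\eta|\le|x|\le\rho_0$ and with $X=x/\eta$,

$$\eta g=G_0(X)+O(\eta),\qquad\eta h=H_0(X)+O(\eta),\qquad P=x^pP_1(Y)+O(x^{p+1}). \tag{10}$$

Here $G_0$ and $H_0$ are polynomials in $1/X$ without constant term, and $P_0=X^pP_1(Y)$.

Indeed, expanding $x^qg$ with remainder $O(\varepsilon^q)$ gives a finite sum $g=\sum_{j\ge1,\,k\ge0}c_{jk}\varepsilon^kx^{-j}+O(1)$. Hence

$$\eta g=\sum c_{jk}\,\eta^{1+k(p+1)-j}X^{-j}+O(\eta).$$

By (H3), no negative power of $\eta$ occurs. The same argument applies to $h$. Finally, $P=P(x,0,Y)+O(\varepsilon)$, where $\varepsilon=O(x^{p+1})$, and (H3) forces $x^p$ to divide $P(x,0,Y)$.

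The inner equation is

$$Y_0'=\bigl(f(0)X^p+G_0\bigr)Y_0+H_0+X^pP_1(Y_0)Y_0^2. \tag{11}$$

We take $\Phi'=x^pf/\varepsilon$. In the $X$-plane, $S$ now denotes a sector $|\arg(f(0)X^{p+1})|<\frac{3\pi}2-\delta$ around one ridge.

### 3.2. Existence of solutions near a turning point

**Theorem 7.** *Assume (H1)–(H3). Equation (11) has a holomorphic solution $Y_0=O(X^{-p-1})$ for large $X\in S$. Given $c,\rho,M>0$, there are $L,C,\varepsilon_0>0$ with the following property.*

*Let $|\varepsilon|<\varepsilon_0$. Let $\Omega\subset\mathcal D_0$, bounded or not, be $c$-accessible from a summit $s$ with $|s|>\rho$. Suppose that its points with $|x|\le\rho$ satisfy $x/\eta\in S$ and $|x|>L|\eta|$. Then (I) has a holomorphic solution $y$ on $\Omega$ such that*

$$|y(x)|\le C\bigl(1+|x|^{-p-1}\bigr)\qquad(x\in\Omega), \tag{12}$$

$$|\varepsilon y(\eta X)-Y_0(X)|\le C|\eta|\,|X|^{-p}\qquad(\eta X\in\Omega,\ |\eta X|\le\rho). \tag{13}$$

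*If $s$ is finite, any value with $|y(s)|\le M$ may be prescribed.*

*Proof.* Equation (11) has the form (2), with

$$\Phi_0'=f(0)X^p,\qquad N_0=\frac{G_0Y+H_0+X^pP_1(Y)Y^2}{f(0)X^p}.$$

The bounds (3) hold for $|X|\ge1$ with $w_0=|X|^{-p-1}$. Lemma 2, with $s=\infty$ and $\ell$ large, and Lemma 1(a) give $Y_0$.

We may assume $\rho\le\rho_0$, since on $\rho_0\le|x|\le\rho$ the estimate (13) follows from (12) and the bound on $Y_0$. For $Y=\varepsilon y$, equation (I) has the form (2), with

$$N=\frac{\varepsilon gY+\varepsilon h+Y^2P}{x^pf}.$$

By (10), we have $g,h=O(1/x)$ and $P=O(x^p)$ for $|\eta|\le|x|\le\rho$. Together with (H2) and Cauchy's estimate in $Y$, this gives (3) on all of $\Omega$, with

$$w_0=|\varepsilon|\min(|x|,\rho)^{-p-1}\le\max\bigl(L^{-p-1},\varepsilon_0\rho^{-p-1}\bigr).$$

Choose $C_1\ge M\rho^{p+1}$, then $L$ large and $\varepsilon_0$ small. Lemma 1(a) gives $y$ and (12).

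Now put $\tilde Y(x)=Y_0(x/\eta)$, which is $O(\varepsilon x^{-p-1})$. It satisfies

$$\varepsilon\tilde Y'=f(0)x^p\tilde Y+\eta^pG_0\tilde Y+\eta^pH_0+x^pP_1(\tilde Y)\tilde Y^2 .$$

By (10), the right side differs from $x^pf\tilde Y+\varepsilon g\tilde Y+\varepsilon h+P(x,\varepsilon,\tilde Y)\tilde Y^2$ by $O(\varepsilon)+O(x^{p+1}\tilde Y)=O(\varepsilon)$. So $\tilde Y$ solves (2) with a defect $Q=O(\varepsilon x^{-p})$.

Follow $\gamma_x$ from its last point on the circle of radius $\rho$. At that point both $Y$ and $\tilde Y$ are $O(\varepsilon)$. For large $L$, we have $|\tilde Y|\le r$ on this part of the path, and constant multiples of $|\varepsilon||x|^{-p}$ are weights. Lemma 1(b) gives $Y-\tilde Y=O(\varepsilon x^{-p})$, which is (13). ∎

The theorem of [M1] is the case where $\Omega$ consists of an accessible outer domain and the part of an inner sector accessible from it. By (12), $y$ is bounded on the outer domain and $\varepsilon y$ is bounded on all of $\Omega$. By (13), the convergence to $Y_0$ is uniform, with rate $O(\eta)$.

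One may also take for $\Omega$ the domain of Lemma 2. Thus any solution that stays bounded at one fixed point of the ridge near $0$ extends to a whole truncated sector $\{x\in\eta S:\ L'|\eta|<|x|<\rho'\}$, and satisfies (12) and (13) there.

Finally, suppose that $\Omega$ is kept fixed for $\varepsilon$ in an open set and that the initial value is holomorphic in $\varepsilon$. Then so is $y$, as a uniform limit of the iterates in Lemma 1.

### 3.3. Existence of solutions bounded up to $x=0$

Let $\varepsilon>0$, and let $\alpha(x)$ be a polynomial of degree less than $p$, regarded as a parameter in $\mathbb C^p$. After separating the terms of order zero in $\varepsilon$, the equation of [M1, §3.3] reads

$$\varepsilon y'=x^pf(x)y+H(x,\alpha)+\varepsilon K(x,\varepsilon,\alpha,y),\qquad H=h(x)+\alpha(x)R_0(x)+x^pR(x,\alpha), \tag{14}$$

with $R_0(0)\ne0$. Let $a_0$ be the parameter for which $x^p$ divides $H$.

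Let $\Omega\ni0$ be simply connected. Assume that $\Omega\setminus\{0\}$ is the union of $p+1$ accessible domains, the $l$-th of which contains the $l$-th ridge near $0$. Put $m=\max(1,|x^pf|)$. On a neighbourhood of $\Omega$ of fixed width, for $\alpha$ near $a_0$ and bounded $y$, we assume the following.

- All data are holomorphic, $f$ has no zero, and $1/(x^pf)$ is bounded away from $x=0$.
- The functions $H$ and $K$ are $O(m)$, and $K$ has an asymptotic expansion with remainders $O(\varepsilon^nm)$.

**Theorem 8.** *Equation (14) has a unique formal solution $(\sum y_n\varepsilon^n,\sum a_n\varepsilon^n)$ starting from $a_0$ with all $y_n$ holomorphic at $0$. For small $\varepsilon$, it has a solution $(y,\alpha)$, holomorphic and bounded on $\Omega$, with these series as uniform asymptotic expansions.*

The statement goes back to [BFSW]; see also [CRSS]. The use of the maximum principle to reach the turning point is also taken from the literature on overstability; compare [FS2].

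*Proof.* Put $\Lambda\beta=\partial_\alpha H(x,a_0)\beta=\beta(x)R_0(x)+O(x^p)$. The map sending $\beta$ to the first $p$ Taylor coefficients of $\Lambda\beta$ is a bijection of $\mathbb C^p$.

*Formal solution.* We have $y_0=-H(x,a_0)/(x^pf)$. At order $n\ge1$, the equation says that $x^pfy_n+\Lambda a_n$ is a known function, which is $O(m)$. This determines $a_n$ and then $y_n$. By Cauchy's estimates on successively narrower neighbourhoods, all $y_n$ and $y_n'$ are bounded on $\Omega$.

*The linear problem.* For holomorphic $B$ with $\|B\|=\sup|B|/m<\infty$, consider

$$\varepsilon z'=x^pfz+\Lambda\beta+B,\qquad e^{-\Phi}z\to0\ \text{ at each summit}. \tag{15}$$

Suppose that $(z,\beta)$ solves (15), and put $\nu=\|B\|+|\beta|$.

A fixed point of a ridge near $0$ lies higher than $0$, so its path from the summit avoids a neighbourhood of $0$. Continuing by the paths of Lemma 2, we reach every point of a small fixed circle while staying away from $0$. By (1) with $w=1$, we have $|z|\le C\nu$ on this circle, and hence inside it by the maximum principle. The same bound then holds on $\Omega$: apply (1) to $\gamma_x$ from its last exit from the disc, or from the summit if it misses the disc.

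On the other hand, the first $p$ Taylor coefficients in (15) give $|\beta|\le C(\|B\|+\varepsilon\sup|z|)$. For small $\varepsilon$, therefore,

$$\sup|z|+|\beta|\le C\|B\|. \tag{16}$$

The solutions of the differential equation in (15) are parametrised by $(z(0),\beta)\in\mathbb C^{p+1}$. The limits of $e^{-\Phi}z$ at the $p+1$ summits exist by (1), and depend affinely on these data. By (16) with $B=0$, the linear part of this dependence is injective, hence bijective. So (15) has exactly one solution.

*The nonlinear problem.* By Borel's lemma, choose $(\tilde y,\tilde\alpha)$ having the formal solution as its expansion, together with the derivative in $x$. Substituting $y=\tilde y+z$ and $\alpha=\tilde\alpha+\beta$ in (14) gives the equation in (15), with $B=B(z,\beta)$.

We have $\|B(0,0)\|=O(\varepsilon^n)$ for every $n$. On the ball $\sup|z|+|\beta|\le\varepsilon$, the map $B$ has Lipschitz constant $O(\varepsilon)$. By (16), solving (15) defines a contraction of this ball, and its fixed point is $O(\varepsilon^n)$ for every $n$. ∎

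## References

[BFGS] I. Baldomá, E. Fontich, M. Guardia, T. M. Seara, *Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results*, J. Differential Equations 253 (2012), 3304–3439.

[BFSW] É. Benoît, A. Fruchard, R. Schäfke, G. Wallet, *Solutions surstables des équations différentielles complexes lentes-rapides à point tournant*, Ann. Fac. Sci. Toulouse (6) 7 (1998), 627–658.

[C] J.-L. Callot, *Champs lents-rapides complexes à une dimension lente*, Ann. Sci. École Norm. Sup. (4) 26 (1993), 149–173.

[CRSS] M. Canalis-Durand, J.-P. Ramis, R. Schäfke, Y. Sibuya, *Gevrey solutions of singularly perturbed differential equations*, J. Reine Angew. Math. 518 (2000), 95–129.

[FS1] A. Fruchard, R. Schäfke, *Exceptional complex solutions of the forced van der Pol equation*, Funkcial. Ekvac. 42 (1999), 201–223.

[FS2] A. Fruchard, R. Schäfke, *Développements asymptotiques combinés et points tournants d'équations différentielles singulièrement perturbées*, arXiv:1004.5254. See also *Composite Asymptotic Expansions*, Lecture Notes in Math. 2066, Springer, 2013.

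[M1] É. Matzinger, *Étude d'équations différentielles ordinaires singulièrement perturbées au voisinage d'un point tournant*, thesis, arXiv:math/0102079.

[M2] É. Matzinger, *Étude des solutions surstables de l'équation de Van der Pol*, Ann. Fac. Sci. Toulouse (6) 10 (2001), 713–744.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
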